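\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gac}{\ga_\C}
\newcommand{\schw}{{\mathcal S}}
\newcommand{\test}{{\mathcal D}}
\newcommand{\pw}{{\mathcal H}}
\newcommand{\Exp}{{\textup{Exp}_G}}
\newcommand{\sumposroots}{\sum_{\alpha\in R_+}}
\newcommand{\inta}{\int_{\ga}}
\newcommand{\gnorm}[1]{\Vert #1\Vert_\Gamma}

\begin{document}

\title[The Paley--Wiener theorem for the Dunkl transform]
{A short proof of the geometric Paley--Wiener theorem for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


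\begin{abstract}
We give a short proof of the Paley--Wiener theorem for the Dunkl transform.
It applies to every finite reflection group, every multiplicity function with
non-negative real part, and every invariant compact convex set. It therefore
yields the three Paley--Wiener theorems of de Jeu at once, as well as the
geometric form which he conjectured. The proof rests on one observation: in
an $L_2$-norm on a contour far from the complexified reflecting hyperplanes,
a Dunkl operator is a small perturbation of a directional derivative.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Dunkl's operators \cite{diffdiff} are obtained by adding reflection terms to
the directional derivatives on a Euclidean space. Their joint eigenfunctions
define an integral transform for which the inversion and Plancherel theorems
of Fourier analysis remain valid \cite{hankeltransform},
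\cite{dunkltransform}. The Paley--Wiener theorem has been harder to carry
over. The weight function in the inverse transform is in general not
holomorphic, so that the contour of that integral cannot be moved.

De Jeu conjectured that the theorem nevertheless holds in its geometric form,
that is, for all invariant compact convex sets and all multiplicities $k$
with $\Re k\geq 0$ \cite[Conjecture~4.1]{pw}. His main result is the case of
balls centered at the origin \cite[Theorem~4.10]{pw}. Its proof passes from
the line to radial functions and then to arbitrary functions, by means of
Hankel asymptotics, a Laguerre identity and the representation theory of the
orthogonal group. He also settled the case of strictly positive integral
multiplicities, using shift operators, and that of intersections of convex
hulls of Weyl group orbits, using Opdam's Paley--Wiener theorem for the
Cherednik transform \cite[Theorems~4.11 and~4.15]{pw}.

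Other proofs are known in special cases. For balls and $k\geq 0$, Thangavelu
and Xu \cite{thangaveluxu} expand in $k$-harmonic polynomials, and use a
Bessel function formula for the Dunkl kernel to reduce the problem to the
Paley--Wiener theorem for the Hankel transform. On the line, Andersen and de
Jeu \cite{realline} avoid special functions altogether by estimating the
powers of the Dunkl operator. Their proof is the closest to ours; they note
that combinatorial problems stand in the way of extending it to higher
dimension. Amri, Anker and Sifi \cite{threeresults} obtained the geometric
form for Weyl groups and $k\geq 0$, again through the Cherednik transform.
Proofs for arbitrary groups were proposed by Trim\`eche \cite{trimeche1},
\cite{trimeche2}, but de Jeu has argued that these are incorrect
\cite{remarks1}, \cite{remarks2}. The non-crystallographic case is posed as
Problem~3.14 in Anker's survey \cite{anker}, and we know of no solution in
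the literature.

In this paper we prove the whole conjecture by one elementary estimate. As in
\cite{realline}, we use that the inverse transform turns a Dunkl operator
into multiplication by a linear function, so that a bound for the norm of the
operator confines the support to a slab. The new point is the choice of the
norm. We measure a function of Paley--Wiener type on a finite invariant union
of imaginary translates of the real space. When these translates are far from
the reflecting hyperplanes, the denominators in the reflection terms are
large, and the triangle inequality gives a bound which is arbitrarily close
to the one for the ordinary derivative. Apart from classical Fourier
analysis, the argument needs only the basic properties of the transform from
\cite{dunkltransform}. It uses no special function identities, no reduction
to rank one and no continuation in $k$, and none of the results proved in
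\cite{pw}.

Section~\ref{sec:notations} fixes the notation and states everything that we
quote. Section~\ref{sec:pw} contains the proof, which ends in
Theorem~\ref{thm:pw}, and some remarks on its antecedents.

\section{Notations and previous results}\label{sec:notations}

We work in a Euclidean space $\ga$ of dimension $N$. Its inner product
$(\,.\,,\,.\,)$ is extended bilinearly to the complexification $\gac$, and
$|u+iv|^2=|u|^2+|v|^2$ for $u,v\in\ga$. We write $\xi^*$ for the linear
function $(\xi,\,.\,)$, and $\schw(\ga)$ for the Schwartz space. Entire
functions on $\gac$ are identified with their restrictions to $\ga$.

Throughout, $G$ is a finite reflection group on $\ga$, with root system $R$
normalized by $(\alpha,\alpha)=2$, positive roots $R_+$ and reflections
$r_\alpha$. We fix a $G$-invariant function $k:R\to\C$ with
$\Re k_\alpha\geq 0$ for all $\alpha$. The Dunkl operators and the weight
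function are
\begin{equation}\label{eq:dunkl}
T_\xi f=\partial_\xi f+\sumposroots k_\alpha(\alpha,\xi)\,
\frac{f-f\circ r_\alpha}{\alpha^*}\quad(\xi\in\ga),
\qquad
w_k=\prod_{\alpha\in R_+}|\alpha^*|^{2k_\alpha}.
\end{equation}
For $\lambda\in\gac$, the Dunkl kernel $\Exp(\lambda,k,\,.\,)$ is the unique
solution of the system $T_\xi f=(\lambda,\xi)f$ $(\xi\in\ga)$ with $f(0)=1$.
It extends to an entire function of $(\lambda,z)\in\gac\times\gac$
\cite{besseletc}. The Dunkl transform and its inverse are given by
\begin{align*}
D_kf(\lambda)&=\frac{1}{c_k}\inta f(x)\,\Exp(-i\lambda,k,x)\,w_k(x)\,dx,\\
E_kf(x)&=\frac{1}{c_k}\inta f(\lambda)\,\Exp(i\lambda,k,x)\,
w_k(\lambda)\,d\lambda,
\end{align*}
where $c_k=\inta e^{-|x|^2/2}w_k(x)\,dx$. That $c_k\neq 0$ is shown in
\cite{dunkltransform}, which is also the source for the following facts.

\begin{theorem}\label{thm:basic}
Let $\Re k\geq 0$.
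\begin{enumerate}
\item For all $\lambda,z\in\gac$,
\[
|\Exp(\lambda,k,z)|\leq\sqrt{|G|}\,
\exp\Bigl(\max_{g\in G}\Re(g\lambda,z)\Bigr).
\]
\item If $f\in\schw(\ga)$ and $\xi\in\ga$, then $T_\xi f\in\schw(\ga)$, and
\[
D_kT_\xi f=i\xi^*D_kf,\qquad E_kT_\xi f=-i\xi^*E_kf.
\]
\item $D_k$ and $E_k$ are mutually inverse bijections of $\schw(\ga)$.
\end{enumerate}
\end{theorem}

For a non-empty compact convex set $S\subset\ga$, we denote by $\test(S)$ the
space of smooth functions on $\ga$ which vanish outside $S$, and we put
$I_S(v)=\max_{y\in S}(v,y)$. The Paley--Wiener space $\pw_S$ consists of the
entire functions $f$ such that
\[
\sup_{\lambda\in\gac}\,(1+|\lambda|)^M e^{-I_S(\Im\lambda)}|f(\lambda)|
<\infty\quad(M=0,1,2,\dots).
\]
For $k=0$ the transform is the unitary Fourier transform
\[
D_0\phi(\lambda)=(2\pi)^{-N/2}\inta\phi(y)e^{-i(\lambda,y)}\,dy,
\]
for which we have the classical result \cite[Theorem~7.3.1]{hormander}.

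\begin{theorem}\label{thm:classical}
For every non-empty compact convex set $S\subset\ga$, the Fourier transform
$D_0$ maps $\test(S)$ bijectively onto $\pw_S$.
\end{theorem}

In particular, $\pw_S$ is contained in $\schw(\ga)$, and it is stable under
differentiation and under multiplication by polynomials.

\section{The Paley--Wiener theorem}\label{sec:pw}

In this section $S$ is a non-empty $G$-invariant compact convex subset of
$\ga$. We first check that the Dunkl operators act on $\pw_S$, then estimate
their norms, and finally deduce the theorem by taking powers.

\begin{lemma}\label{lem:stable}
Each $T_\xi$ maps $\test(S)$ into itself and $\pw_S$ into itself.
\end{lemma}

\begin{proof}
Let $\phi\in\test(S)$. Since $S$ is invariant, \eqref{eq:dunkl} shows that
the smooth function $T_\xi\phi$ vanishes outside $S$.

By Theorem~\ref{thm:classical}, a general element of $\pw_S$ is $f=D_0\phi$,
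and it remains to show that $(f-f\circ r_\alpha)/\alpha^*\in\pw_S$. The
function $\chi=\phi-\phi\circ r_\alpha\in\test(S)$ is odd under $r_\alpha$,
so its integral over any line parallel to $\alpha$ is zero. We can therefore
define a smooth function $\psi$ by
\[
\psi(y)=\int_{-\infty}^0\chi(y+t\alpha)\,dt
=-\int_0^\infty\chi(y+t\alpha)\,dt.
\]
If $y\notin S$, then by convexity one of these two half-lines misses $S$.
Hence $\psi\in\test(S)$. From $\chi=\partial_\alpha\psi$ we obtain
$(f-f\circ r_\alpha)/\alpha^*=iD_0\psi\in\pw_S$.
\end{proof}

We now introduce the norm. Given $\rho>0$, choose $\eta\in\ga$ such that
$|\eta|\geq\rho$ and $|(\alpha,\eta)|\geq\rho$ for all $\alpha\in R$. A large
multiple of any non-zero vector outside the reflecting hyperplanes will do.
Put
\[
\Gamma=\bigcup_{g\in G}(\ga+ig\eta),\qquad
\gnorm{h}^2=\sum_{g\in G}\inta|h(u+ig\eta)|^2\,du.
\]
The group permutes the translates $\ga+ig\eta$ isometrically, so that
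$\gnorm{h\circ r_\alpha}=\gnorm{h}$. For $\phi\in\test(S)$ and $u,v\in\ga$ we
have $D_0\phi(u+iv)=D_0(e^{v^*}\phi)(u)$, and the ordinary Plancherel theorem
gives
\begin{equation}\label{eq:plancherel}
\gnorm{D_0\phi}^2=\int_S|\phi(y)|^2\sum_{g\in G}e^{2(g\eta,y)}\,dy.
\end{equation}

To absorb the growth of $w_k$, we will use a power of the $G$-invariant
polynomial
\[
q(\lambda)=(\lambda,\lambda)+2|\eta|^2.
\]
At a point $\lambda=u+ig\eta$ of $\Gamma$ we have
$\Im(\alpha,\lambda)=(g^{-1}\alpha,\eta)$ and
$\Re q(\lambda)=|u|^2+|\eta|^2=|\lambda|^2$. Consequently, for $\alpha\in R$
and $\xi\in\ga$,
\begin{equation}\label{eq:small}
\frac{1}{|(\alpha,\lambda)|}\leq\frac{1}{\rho},\qquad
\left|\frac{\partial_\xi q(\lambda)}{q(\lambda)}\right|
\leq\frac{2|\xi||\lambda|}{|\lambda|^2}\leq\frac{2|\xi|}{\rho}
\qquad(\lambda\in\Gamma).
\end{equation}

The objects $\Gamma$ and $q$ depend on $\rho$, but the constant $B$ in the
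following inequality of Bernstein type does not.

\begin{proposition}\label{prop:bernstein}
Let $\xi\in\ga$, and write the interval $\xi^*(S)$ as $[a-b,a+b]$. Let $m$ be
a positive integer, and put
$B=2m|\xi|+2\sumposroots|k_\alpha(\alpha,\xi)|$. Then, for every $\rho>0$,
\[
\gnorm{q^m(iT_\xi-a)f}\leq\Bigl(b+\frac{B}{\rho}\Bigr)\gnorm{q^mf}
\quad(f\in\pw_S).
\]
\end{proposition}

\begin{proof}
Put $h=q^mf\in\pw_S$. Since $q$ is $G$-invariant, we have on $\Gamma$
\[
q^m(iT_\xi-a)f=(i\partial_\xi-a)h-im\,\frac{\partial_\xi q}{q}\,h
+i\sumposroots k_\alpha(\alpha,\xi)\,\frac{h-h\circ r_\alpha}{\alpha^*}.
\]
Write $h=D_0\phi$ with $\phi\in\test(S)$. The first term on the right is
$D_0((\xi^*-a)\phi)$. As $|\xi^*-a|\leq b$ on $S$, its norm is at most
$b\gnorm{h}$ by \eqref{eq:plancherel}. By \eqref{eq:small} and the equality
$\gnorm{h\circ r_\alpha}=\gnorm{h}$, the norms of the other terms add up to
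at most $B\rho^{-1}\gnorm{h}$.
\end{proof}

Iteration of this inequality gives the main result.

\begin{theorem}[Paley--Wiener theorem, geometric form]\label{thm:pw}
For every finite reflection group $G$, every multiplicity function $k$ with
$\Re k\geq 0$, and every non-empty $G$-invariant compact convex set
$S\subset\ga$, the Dunkl transform $D_k$ is a linear isomorphism of
$\test(S)$ onto $\pw_S$.
\end{theorem}

\begin{proof}
The inclusion $D_k\test(S)\subset\pw_S$ is known
\cite[Corollary~4.10]{dunkltransform}, and we recall the argument. Let
$\phi\in\test(S)$. Then $D_k\phi$ is entire, because the kernel is. For
$y\in S$ and $g\in G$ we have
$\Re(-ig\lambda,y)=(\Im\lambda,g^{-1}y)\leq I_S(\Im\lambda)$, so
Theorem~\ref{thm:basic}(1) shows that
$e^{-I_S(\Im\lambda)}D_k\phi(\lambda)$ is bounded on $\gac$. Applying this to
$T_{\xi_1}\cdots T_{\xi_n}\phi\in\test(S)$ and using
Theorem~\ref{thm:basic}(2), we see that it remains bounded after
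multiplication by any polynomial. Thus $D_k\phi\in\pw_S$.

For the converse, fix $x\in\ga\setminus S$. We show that $E_kf(x)=0$ for all
$f\in\pw_S$. Since $S$ is compact and convex, there is $\xi\in\ga$ with
$(\xi,x)>I_S(\xi)$. Fix an integer $m>N/4+\gamma$, where
$\gamma=\sumposroots\Re k_\alpha$, and let $a$, $b$ and $B$ be as in
Proposition~\ref{prop:bernstein}. Then $I_S(\xi)=a+b$, so we can fix $\rho$
so large that
\begin{equation}\label{eq:gap}
b+\frac{B}{\rho}<(\xi,x)-a.
\end{equation}

On $\ga$ we have $|w_k(\lambda)|\leq(2|\lambda|^2)^\gamma$ and
$q(\lambda)=|\lambda|^2+2|\eta|^2$. Hence $q^{-m}w_k\in L_2(\ga,d\lambda)$,
by the choice of $m$. Moreover, $|\Exp(i\lambda,k,x)|\leq\sqrt{|G|}$ for
$\lambda\in\ga$. Therefore there are constants $C_1$ and $C_2$, independent
of $f$, such that
\begin{equation}\label{eq:functional}
|E_kf(x)|\leq C_1\Vert q^mf\Vert_{L_2(\ga,d\lambda)}\leq C_2\gnorm{q^mf}
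\quad(f\in\pw_S).
\end{equation}
Here the first step is the Cauchy--Schwarz inequality. For the second, write
$q^mf=D_0\phi$ with $\phi\in\test(S)$, so that $q^mf$ and $\phi$ have the
same $L_2$-norm on $\ga$, and note that the sum of exponentials in
\eqref{eq:plancherel} has a positive minimum on $S$.

Now let $f\in\pw_S$ and $n\geq 1$. By Lemma~\ref{lem:stable} we may apply
\eqref{eq:functional} to $(iT_\xi-a)^nf$. Together with
Theorem~\ref{thm:basic}(2) and $n$ applications of
Proposition~\ref{prop:bernstein}, this gives
\begin{align*}
\bigl((\xi,x)-a\bigr)^n\,|E_kf(x)|
&=\bigl|E_k\bigl((iT_\xi-a)^nf\bigr)(x)\bigr|\\
&\leq C_2\gnorm{q^m(iT_\xi-a)^nf}
\leq C_2\Bigl(b+\frac{B}{\rho}\Bigr)^n\gnorm{q^mf}.
\end{align*}
Letting $n\to\infty$, we conclude from \eqref{eq:gap} that $E_kf(x)=0$.

Thus the Schwartz function $E_kf$ lies in $\test(S)$. By
Theorem~\ref{thm:basic}(3), the maps $D_k:\test(S)\to\pw_S$ and
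$E_k:\pw_S\to\test(S)$ are inverse to each other.
\end{proof}

\begin{remark}
Theorem~\ref{thm:pw} is Conjecture~4.1 of \cite{pw}. Theorems~4.10, 4.11
and~4.15 of that paper are the special cases in which, respectively, $S$ is a
ball centered at the origin, the $k_\alpha$ are strictly positive integers,
and $S$ is an intersection of convex hulls of orbits of a Weyl group.
\end{remark}

\begin{remark}
Several ideas in the proof have been used before.
\begin{enumerate}
\item Locating the support of a transform through the growth of iterated
derivatives goes back to Bang \cite{bang}. Andersen and de Jeu used this to
prove the Paley--Wiener theorem for the Dunkl transform on the line
\cite{realline}. The pointwise form of the argument, as at the end of our
proof, occurs for the Fourier transform in
\cite[proof of Theorem~2.2]{localspectral}.
\item Summing squares over a $G$-orbit, so that the reflections act
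isometrically, is a device from the proof of Theorem~\ref{thm:basic}(1) in
\cite{dunkltransform}. The decay of the reflection terms away from the walls
is used in \cite{roeslerdejeu} to study the asymptotics of the kernel.
\item The proof of Lemma~\ref{lem:stable} shows that, on the Fourier side,
the reflection terms are integral operators of Volterra type. In view of
\eqref{eq:plancherel}, we make them small by passing to an equivalent norm
with an exponential weight. This is analogous to Bielecki's method for
ordinary differential equations \cite{bielecki}.
\end{enumerate}
What we believe to be new is Proposition~\ref{prop:bernstein}, and its use
for the Paley--Wiener theorem.
\end{remark}

\end{document}
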